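\documentclass[a4paper,10pt]{scrartcl}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\normb}[1]{\interleave #1 \interleave}
\newcommand{\hP}{\widehat{\bP}^E}
\newcommand{\hE}{\widehat{\bE}^E}
\newcommand{\pairs}[1]{(\Omega\times\Omega)_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assumptionA}{Assumption 1a}
\newtheorem*{assumptionB}{Assumption 1b}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\setenumerate[1]{label=\alph*),ref=\alph*}

\title{A short proof of the transference principle for random walks in
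dynamic random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Redig and V\"ollering showed that if a Markovian environment on $\bZ^d$ has a
coupling whose distance is integrable in time against $t^d$, then the
environment seen from a random walker forgets its initial state at an
integrable rate. We give a short proof of this theorem, with a single walker
and no restart of the coupling. Variation of constants yields one linear
inequality, which is closed by letting the walker rest for a fixed time.

This inequality gives both the oscillation bound and the Lipschitz bound of the
theorem, with the supremum over initial states moved inside the time integral.
\end{abstract}

\noindent\textbf{Keywords:} environment process, coupling, random walk,
variation of constants, Doeblin condition.

\noindent\textbf{AMS classification:} 82C41 (Primary), 60K37 (Secondary).

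\section{Introduction}

A random walk in dynamic random environment reads its jump rates from a second
process, which itself evolves in time. If this environment mixes quickly, one
expects the walker to behave on large scales like an ordinary random walk. A
common route to such results leads through the environment process, which is
the environment recentred at the walker. Up to a martingale, the displacement
of the walker is an additive functional of this process. The task is therefore
to pass from mixing of the environment to mixing of the environment process.

When the rates depend only weakly on the environment, this can be done by a
Dyson expansion of the semigroup \cite{AHR,ABF}. Without a smallness condition
there are results for environments made of independent Markov chains \cite{DL},
and for environments which mix in total variation on space-time cones
\cite{AHR,BV}. Our subject is the transference principle of Redig and
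V\"ollering, Theorem 3.1 of \cite{RV11}, whose journal version is \cite{RV13}.
It asks only for a coupling of two environments in which the expected distance
at a site is integrable against $t^d$. The conclusion is that the semigroup of
the environment process has integrable oscillation and, under a single-site
version of the hypothesis, an integrable Lipschitz bound. The limit theorems
and concentration estimates of \cite{RV11} are built on it.

The proof in \cite{RV11,RV13}, the only one we know of, places a walker in each
of the two coupled environments. It shows that with positive probability the
walkers never separate, and restarts the coupling when they do. The Lipschitz
bound takes a second argument, which estimates the probability of separation
caused by a change at one site.

In this paper a single walker, driven by the first environment, looks at both.
Variation of constants then gives an inequality which is linear in the coupling
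distance, and hence holds in both semi-norms at once. By itself it would only
handle small perturbations. But if the environments get a head start $T$ on the
walker, only the tail of the coupling distance after time $T$ enters, and this
is small. The walker grants that head start with probability at least
$e^{-\lambda T}$, where $\lambda$ bounds its jump rate, and this suffices.

The ingredients have earlier sources. From \cite{RV11} we take the construction
of the walker from Poisson clocks, and the idea of confining it to a random set
independent of the environment. Variation of constants for the environment
process underlies the expansions in \cite{AHR,ABF}. Periods in which the walker
ignores the environment were introduced by Comets and Zeitouni \cite{CZ} and are
used in \cite{AHR,BV}, and the contraction we draw from such a period is
Doeblin's. What we add is their combination in Lemma \ref{lemma:key} and
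inequality \eqref{eq:doeblin}.

One point in the statement needs correcting. The proof of the Lipschitz bound in
\cite{RV11} uses that the single-site coupling distance is integrable near
$t=0$, although this is not listed as a hypothesis. We list it, and show that
the bound is false without it.

The paper has the following structure. Section \ref{section:model} fixes the
model. Section \ref{section:EP} states the theorem and its refinement for rates
of convergence, and then proves both. The Appendix contains the counterexample,
which plays no part in the proofs.

\section{The model}\label{section:model}

\subsection{Environment}

Let $(E,\rho)$ be a compact metric space with $\rho\leq1$, let $d\geq1$ and
$\Omega=E^{\bZ^d}$, and write $\theta_x\eta(y)=\eta(y-x)$. The environment
$(\eta_t)_{t\geq0}$ is a Feller process on $\Omega$. Its semigroup $S^E_t$ on
$\cC(\Omega)$ commutes with the shifts and has generator $L^E$.

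\subsection{Lipschitz functions}

Let $\pairs{x}$ be the set of pairs of configurations which differ at $x$ and
nowhere else. We measure a function $\Delta:\Omega^2\to[0,\infty]$ in two ways:
\[
[\Delta]_a:=\sup_{\eta,\xi\in\Omega}\Delta(\eta,\xi),\qquad
[\Delta]_b:=\sum_{x\in\bZ^d}\ \sup_{(\eta,\xi)\in\pairs{x}}
\frac{\Delta(\eta,\xi)}{\rho(\eta(x),\xi(x))}.
\]
Both functionals are monotone, positively homogeneous, and subadditive under
sums and integrals. Neither changes if $\eta$ and $\xi$ are shifted by the same
vector. For $f\in\cC(\Omega)$ and $*\in\{a,b\}$, let $\norm{f}_*$ be
$[\Delta]_*$ for $\Delta(\eta,\xi)=\abs{f(\eta)-f(\xi)}$. These are the two
semi-norms of \cite{RV11}:
\[
\norm{f}_a=\norm{f}_{osc}=\sup f-\inf f,\qquad
\norm{f}_b=\normb{f}=\sum_{x\in\bZ^d}\delta_f(x),
\]
where $\delta_f(x)$ is the Lipschitz constant of $f$ in the coordinate $x$.
Changing one site at a time and using continuity, we get
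\begin{equation}\label{eq:telescope}
\abs{f(\eta)-f(\xi)}\leq\sum_{y\in\bZ^d}\delta_f(y)\,\rho(\eta(y),\xi(y)),
\qquad\text{and so}\qquad \norm{f}_{osc}\leq\normb{f}.
\end{equation}

\subsection{The random walker and its rates}

The walker starts at $X_0=0$ and jumps by $z\neq0$ at rate
$\alpha(\theta_{-X_t}\eta_t,z)$. The functions $\alpha(\cdot,z)\geq0$ are
continuous. With $\lambda_z:=\sup_\eta\alpha(\eta,z)$ we assume, as in
\cite{RV11},
\[
\norm{\alpha}_1:=\sum_z\norm{z}\lambda_z<\infty,\qquad
\normb{\alpha}:=\sum_z\normb{\alpha(\cdot,z)}<\infty .
\]
In particular $\lambda:=\sum_z\lambda_z$ is finite.

To construct the walker, take for each $z$ a Poisson clock of rate $\lambda_z$
whose rings carry uniform marks in $[0,1]$. Clocks and marks are independent of
each other and of the environment. If clock $z$ rings at time $t$, the walker
jumps by $z$ provided the mark is below
$\alpha(\theta_{-X_{t-}}\eta_t,z)/\lambda_z$.

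\subsection{Environment process}

The environment process $(\theta_{-X_t}\eta_t)_{t\geq0}$ has the generator
\[
L^{EP}f=L^Ef+\sum_z\alpha(\cdot,z)\nabla_zf,\qquad
\nabla_zf:=f\circ\theta_{-z}-f .
\]
The sum is a bounded operator on $\cC(\Omega)$. Hence $L^{EP}$ has the same
domain as $L^E$, and its semigroup $S_t^{EP}$ is Feller
\cite[Section 1.7]{EK}.

\section{Ergodicity of the environment process}\label{section:EP}

\subsection{Assumptions on the environment}

Let $\hP_{\eta,\xi}$ be a coupling of two environments $\eta^1,\eta^2$ started
from $\eta,\xi$, with filtration $(\fF_t)$. We take it to be translation
invariant, as is done tacitly in \cite{RV11} and explicitly in \cite{RV13}. Of
the strong Markov property assumed in \cite{RV11} we need only the consequence
\begin{equation}\label{eq:markov}
\hE_{\eta,\xi}\left[f(\eta^i_{s+t})\,\middle|\,\fF_s\right]=S^E_tf(\eta^i_s),
\qquad f\in\cC(\Omega),\ i=1,2 .
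\end{equation}
Write
$\Delta_t^x(\eta,\xi):=\hE_{\eta,\xi}\,\rho(\eta^1_t(x),\eta^2_t(x))$ and
\[
g_a(t):=\sup_{\eta,\xi\in\Omega}\Delta^0_t(\eta,\xi),\qquad
g_b(t):=\sum_{x\in\bZ^d}\ \sup_{(\eta,\xi)\in\pairs{0}}
\frac{\Delta^x_t(\eta,\xi)}{\rho(\eta(0),\xi(0))} .
\]
By translation invariance,
\begin{equation}\label{eq:g}
[\Delta_t^x]_*=g_*(t)\qquad\text{for all }x\in\bZ^d\text{ and }*\in\{a,b\}.
\end{equation}
The two hypotheses of \cite{RV11} now read as follows.

\begin{assumptionA}
There is a coupling as above with $\int_0^\infty t^dg_a(t)\,dt<\infty$.
\end{assumptionA}

\begin{assumptionB}
There is a coupling as above with $\int_0^\infty t^dg_b(t)\,dt<\infty$.
\end{assumptionB}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
The following hold for all $f\in\cC(\Omega)$ with $\normb{f}<\infty$, with
finite constants that do not depend on $f$.
\begin{enumerate}
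\item Under Assumption 1a, and also under Assumption 1b,
\[ \int_0^\infty\norm{S_t^{EP}f}_{osc}\,dt\leq C_a\normb{f}. \]
\item Under Assumption 1b, with $g_b$ integrable near $0$,
\[ \int_0^\infty\normb{S_t^{EP}f}\,dt\leq C_b\normb{f}. \]
\end{enumerate}
\end{theorem}

Theorem 3.1 of \cite{RV11} bounds the quantities
\begin{equation}\label{eq:original}
\left[\,\int_0^\infty\abs{S_t^{EP}f(\eta)-S_t^{EP}f(\xi)}\,dt\,\right]_*,
\qquad *\in\{a,b\}.
\end{equation}
By subadditivity they are at most the integrals in Theorem \ref{thm:main}, so
that result follows.

\begin{remark}
Integrability of $g_b$ near $0$ enters \cite{RV11} in the proof of Lemma 3.8,
which ends with the integral of $(1+t^d)g_b(t)$. The Appendix shows that
without it \eqref{eq:original} can be infinite for $*=b$.

In \cite{RV13}, Assumption 1b and part b) are stated without the denominators
$\rho$. Deleting them from $[\cdot]_b$, $\norm{\cdot}_b$ and $g_b$, but not from
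$\normb{f}$ and $\normb{\alpha}$, affects no step below. So that variant follows
too, with the same condition near $0$.
\end{remark}

\subsection{Speed of convergence to equilibrium}

Inserting a weight into the same proof recovers Theorem 3.4 of \cite{RV11}.

\begin{theorem}\label{thm:speed}
Let $\phi:[0,\infty[\ \to[1,\infty[$ be continuous and non-decreasing, with
$\phi(0)=1$ and $\phi(s+t)\leq\phi(s)\phi(t)$. Let $*\in\{a,b\}$ and suppose that
$\int_0^\infty\phi(t)(1+t)^dg_*(t)\,dt<\infty$. Then there are $K_0,C<\infty$
such that for all $K\geq K_0$ and all $f\in\cC(\Omega)$ with $\normb{f}<\infty$,
\[ \int_0^\infty\phi(t/K)\norm{S_t^{EP}f}_*\,dt\leq C\normb{f}. \]
\end{theorem}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:speed}}

We first count the sites which the walker can reach. Next we estimate
$S^E_TS^{EP}_tf$, which describes a walker held at the origin until time $T$.
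Finally we compare $S_T^{EP}$ with $S_T^E$.

Let $z_1,\dots,z_m$ be the steps proposed by the clocks up to time $t$, and let
\[ R_t:=\Big\{\sum_{k\in A}z_k\ :\ A\subset\{1,\dots,m\}\Big\}. \]
This set contains $X_t$ and depends on the clocks only.

\begin{lemma}\label{lemma:range}
We have $\bE\abs{R_t}\leq\kappa(1+t)^d$ with $\kappa:=(2d)^de^{2\norm{\alpha}_1}$.
\end{lemma}

\begin{proof}
Put $r=1+t$. Let $n$ be the number of steps with $\norm{z_k}>r$, and let $V$ be
the total length of the others. Then $R_t$ is covered by $2^n$ translates of
$[-V,V]^d\cap\bZ^d$. Since $1+2V\leq2dr\,e^{V/(dr)}$,
\[
\abs{R_t}\leq2^n(1+2V)^d\leq(2dr)^d\exp\Big(\sum_kw(z_k)\Big),\qquad
w(z):=\min\big(1,\norm{z}/r\big).
\]
For Poisson clocks the exponential has mean
$\exp\big(t\sum_z\lambda_z(e^{w(z)}-1)\big)$. This is at most
$e^{2\norm{\alpha}_1}$, because $e^{w(z)}-1\leq2\norm{z}/r$ and $t\leq r$.
\end{proof}

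\begin{remark}
In \cite{RV11} a box containing $R_t$ is used instead. For $d\geq2$ its expected
volume can be infinite, for instance when the jumps are diagonal and have no
$d$-th moment. With $R_t$ the first moment is enough.
\end{remark}

From now on fix $f\in\cC(\Omega)$ with $\normb{f}<\infty$, and put
\[ u(t):=\norm{S_t^{EP}f}_{osc}\leq\normb{f},\qquad h_*(t):=\kappa(1+t)^dg_*(t). \]

\begin{lemma}\label{lemma:key}
For $*\in\{a,b\}$ and all $T,t\geq0$,
\[
\norm{S_T^ES_t^{EP}f}_*\leq
h_*(T+t)\normb{f}+\normb{\alpha}\int_0^th_*(T+s)\,u(t-s)\,ds .
\]
\end{lemma}

\begin{proof}
Run the coupling from $(\eta,\xi)$. With independent clocks, let $X$ be the walker
driven by $(\eta^1_{T+s})_{s\geq0}$, and write $\bE$ for the joint expectation.
Set
\[ \zeta^i_s:=\theta_{-X_s}\eta^i_{T+s}\quad(i=1,2),\qquad F_s:=S^{EP}_{t-s}f . \]
Then $\zeta^1$ is an environment process started from $\eta^1_T$, so
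$\bE f(\zeta^1_t)=S^E_TS^{EP}_tf(\eta)$. For $\zeta^2$ we claim that
\begin{equation}\label{eq:duhamel}
\bE f(\zeta^2_t)-S^E_TS^{EP}_tf(\xi)
=\bE\int_0^t\sum_z\big(\alpha(\zeta^1_s,z)-\alpha(\zeta^2_s,z)\big)
\nabla_zF_s(\zeta^2_s)\,ds .
\end{equation}

Both sides are continuous in $f$ for the supremum norm, so in proving
\eqref{eq:duhamel} we may take $f$ in the domain of $L^E$. The left side is the
mean of $F_t(\zeta^2_t)-F_0(\zeta^2_0)$. Split this difference into the
increments between rings and the changes caused by jumps of $X$. Given the clocks
and marks, $X$ is adapted to $(\fF_{T+s})_{s\geq0}$ and constant between rings.
By \eqref{eq:markov} and translation invariance, Dynkin's formula for $L^E$
applies on each of these intervals. Together they contribute
\[
\bE\int_0^t(\partial_s+L^E)F_s(\zeta^2_s)\,ds
=-\bE\int_0^t\sum_z\alpha(\zeta^2_s,z)\nabla_zF_s(\zeta^2_s)\,ds ,
\]
where we used $\partial_sF_s=-L^{EP}F_s$. Given the two environments, $X$ jumps by
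$z$ at rate $\alpha(\zeta^1_s,z)$. So the jumps contribute
$\bE\int_0^t\sum_z\alpha(\zeta^1_s,z)\nabla_zF_s(\zeta^2_s)\,ds$, and
\eqref{eq:duhamel} follows.

For $G\in\cC(\Omega)$ let
$D^G_s(\eta,\xi):=\bE\abs{G(\zeta^1_s)-G(\zeta^2_s)}$. Since
$\abs{\nabla_zF_s}\leq u(t-s)$, identity \eqref{eq:duhamel} gives
\begin{equation}\label{eq:pointwise}
\abs{S^E_TS^{EP}_tf(\eta)-S^E_TS^{EP}_tf(\xi)}
\leq D^f_t(\eta,\xi)+\int_0^tu(t-s)\sum_zD_s^{\alpha(\cdot,z)}(\eta,\xi)\,ds .
\end{equation}
Now $\zeta^i_s(y)=\eta^i_{T+s}(X_s+y)$, and $X_s$ lies in the set $R_s$, which is
independent of both environments. Hence, by \eqref{eq:telescope},
\[
D^G_s\leq\sum_{x,y\in\bZ^d}\delta_G(y)\,\bP(x\in R_s)\,\Delta^{x+y}_{T+s} .
\]
With \eqref{eq:g} and Lemma \ref{lemma:range} this yields
$[D^G_s]_*\leq\normb{G}\,\bE\abs{R_s}\,g_*(T+s)\leq\normb{G}\,h_*(T+s)$. Applying
$[\cdot]_*$ to \eqref{eq:pointwise} finishes the proof.
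\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $*$ be $a$ or $b$, according to the assumption in force. Put
\[ H(T):=\int_T^\infty h_*(t)\,dt,\qquad U(N):=\int_0^Nu(t)\,dt<\infty . \]
By assumption $H(T)\to0$ as $T\to\infty$. Integrating Lemma \ref{lemma:key} over
$t\in[0,N]$ gives
\begin{equation}\label{eq:integrated}
\int_0^N\norm{S^E_TS^{EP}_tf}_*\,dt
\leq H(T)\big(\normb{f}+\normb{\alpha}\,U(N)\big).
\end{equation}

a) Fix $T$ with $H(T)<\infty$ and $\normb{\alpha}H(T)\leq\frac12$. With probability
$p:=e^{-\lambda T}$, independently of the environment, no clock rings up to time
$T$. Thus $S^{EP}_T=pS^E_T+(1-p)Q$ for some Markov kernel $Q$. Apply this to
$S_t^{EP}f$. As $Q$ does not increase oscillations and
$\norm{\cdot}_{osc}\leq\norm{\cdot}_*$ on $\cC(\Omega)$,
\begin{equation}\label{eq:doeblin}
u(t+T)\leq p\norm{S^E_TS^{EP}_tf}_*+(1-p)\,u(t).
\end{equation}
Integrate over $[0,N]$ and insert \eqref{eq:integrated}:
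\begin{equation}\label{eq:absorb}
U(N)\leq T\normb{f}+\int_0^Nu(t+T)\,dt
\leq\big(T+pH(T)\big)\normb{f}+\Big(1-\frac p2\Big)U(N).
\end{equation}
Solving for $U(N)$ and letting $N\to\infty$ proves a) with
$C_a=2\big(Te^{\lambda T}+H(T)\big)$.

b) Here $*=b$ and $H(0)<\infty$. Take $T=0$ in \eqref{eq:integrated} and use a).
This proves b) with $C_b=H(0)\big(1+\normb{\alpha}C_a\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
For $K\geq1$ let $\psi(t):=\phi(t/K)$. Redefine $H(T):=\int_T^\infty\phi h_*\,dt$ and
$U(N):=\int_0^N\psi u\,dt$. For $0\leq s\leq t$ we have
$\psi(t)\leq\phi(T+s)\psi(t-s)$. So Lemma \ref{lemma:key} again gives
\eqref{eq:integrated}, now with the weight $\psi(t)$ in the integral on the left.

Choose $T$ and $p$ as before; they do not depend on $K$. Since
$\psi(t+T)\leq\psi(T)\psi(t)$, the bound on $U(N)$ in \eqref{eq:absorb} holds with
its right side multiplied by $\psi(T)$. Take $K=K_0$ so large that
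$\phi(T/K_0)(1-p/2)<1$. Then $U(\infty)$ is at most a constant times $\normb{f}$, and
the weighted form of \eqref{eq:integrated} with $T=0$ gives the claim for $K_0$.
Increasing $K$ only lowers the weight.
\end{proof}

\section{Appendix: The condition near time zero}

We show that Assumptions 1a and 1b alone do not make \eqref{eq:original} finite
for $*=b$. On $E=[0,1]^2$ consider the continuous function
$F(r,y):=\min(r,y/r)$, with $F(0,y):=0$, and the metric
\[ \rho(v,v'):=\tfrac13\big(\norm{v-v'}_{\ell^1}+\abs{F(v)-F(v')}\big), \]
which induces the usual topology. Let each site follow the deterministic flow
\[ \Gamma_t(r,y):=\big(1-(1-r)e^{-t},\ ye^{-t}\big). \]
This defines a translation invariant Feller process, and there is only one
coupling.

The map $\Gamma_t$ multiplies $\ell^1$-distances by $e^{-t}$ and takes values in
$\{r\geq1-e^{-t}\}$. Almost everywhere $\abs{\partial_rF}\leq1$ and
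$\abs{\partial_yF}\leq1/r$, so on that set $F$ has $\ell^1$-Lipschitz constant at most
$(1-e^{-t})^{-1}$. Therefore $g_a(t)$ and $g_b(t)$ are at most $2/(e^t-1)$, and both
assumptions hold for every $d\geq1$.

Take $\alpha=0$ and $f(\eta):=F(\eta(0))$, so that $\normb{f}\leq3$. Let
$(\eta,\xi)\in\pairs{0}$ with $\eta(0)=(0,y)$ and $\xi(0)=(0,0)$. Then
$\rho(\eta(0),\xi(0))=y/3$ and $S_t^{EP}f(\xi)=0$, whence
\[
\int_0^\infty\frac{\abs{S_t^{EP}f(\eta)-S_t^{EP}f(\xi)}}{\rho(\eta(0),\xi(0))}\,dt
=3\int_0^\infty\min\Big(\frac{1-e^{-t}}{y},\ \frac1{e^t-1}\Big)\,dt .
\]
By monotone convergence the right side tends to infinity as $y\downarrow0$.

\end{document}
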